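\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dq}{\mathrm{D}_{\mathrm{qc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
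\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}

\title{Orthogonal Families and Point Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that point objects can be recognized by orthogonality. In an $n$-dimensional family of pairwise orthogonal complexes on a smooth projective $n$-fold, invariant under the canonical bundle, the general member is an iterated extension of point objects. This holds in every characteristic and needs no assumption on self-extensions. On an abelian variety $A$, every such family comes from a twisted Fourier--Mukai partner. We also prove a Bernstein inequality, an involutivity theorem and a gap theorem for the locus in $A\times\hat A$ where the translates of one complex fail to be orthogonal to another.
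\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a smooth projective variety of dimension $n$. A twisted derived equivalence between a variety $S$ and $X$ sends the skyscraper sheaves on $S$ to a family of objects $E_s\in\Db(X)$ with the following two properties:
\begin{enumerate}
\item each $E_s$ is a \emph{point object}, that is, $E_s\otimes\omega_X\simeq E_s$ and $\Ext^*(E_s,E_s)$ is an exterior algebra on $n$ generators of degree one;
\item $\Ext^*(E_s,E_t)=0$ whenever $s\neq t$.
\end{enumerate}
Lane begins \cite{Lan24} with essentially these conditions, and singles out the second as the one which is hard to characterize. He then verifies both for simple semi-homogeneous sheaves on torsors under abelian varieties. The standard recognition theorems, such as those of Bondal--Orlov \cite{BO95}, Bridgeland \cite{Br99}, Bridgeland--Maciocia \cite{BM02} and de Jong--Olsson \cite{dJO22}, all start from objects which are simple and have no negative self-extensions. They say nothing about an arbitrary family satisfying (2).

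Our main result describes such families, provided that they are invariant under $\omega_X$. A \emph{family} over a variety $S$ is a perfect complex $\EE$ on $S\times X$. Its members are the derived fibers $E_s$. Consider the closed set
$$\V(\EE)=\{(s,t)\in S\times S:\Ext^*(E_s,E_t)\neq0\}.$$
We call $\EE$ \emph{orthogonal} if $\V(\EE)$ is the diagonal, and \emph{locally orthogonal} if the diagonal is an irreducible component of $\V(\EE)$. We do not assume that $S$ is proper.

\begin{thmx}[Corollary \ref{c:dimension}, Theorem \ref{t:points}]\label{A}
Let $\EE$ be a locally orthogonal family over $S$. Then $\dim S\le n$. Suppose that $\dim S=n$ and that $E_s\otimes\omega_X\simeq E_s$ for general $s$. Then for general $s$ there are pairwise orthogonal point objects $P_1,\dots,P_r$ and a decomposition
$$E_s\simeq N_1\oplus\dots\oplus N_r$$
in which $N_j$ is a nonzero iterated extension of shifts of $P_j$.
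\end{thmx}

When $\omega_X$ is trivial, the only hypotheses are local orthogonality and the dimension of $S$. The members may have many endomorphisms, self-extensions of arbitrarily negative degree, and zero Chern character. The conclusion cannot be improved to say that $E_s$ is itself a point object, as the thickened points $\OO_X/\mm_x^2$ show. It can fail at special members, and (1) does not imply (2); see Example \ref{e:limits}. The inequality $\dim S\leq n$ follows from known methods (see Section \ref{s:dimension}). The content of Theorem \ref{A} is the case of equality.

For an orthogonal family, the point objects fit together into a twisted variety.

\begin{thmx}[Theorem \ref{t:chart}]\label{B}
Let $\EE$ be an orthogonal family over a variety $S$ of dimension $n$, with $E_s\otimes\omega_X\simeq E_s$ for general $s$. After shrinking $S$, there exist a smooth affine scheme $Y$ of pure dimension $n$, a class $\mu\in\Br(Y)$, and a fully faithful exact functor
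$$\Psi:\Db(Y,\mu)\to\Dq(X)$$
such that each $E_s$ is the image of a complex with finite support. These supports partition $Y(k)$.
\end{thmx}

This is a generic form of the Bondal--Orlov--Bridgeland criterion from which the conditions on $\Ext^*(E_s,E_s)$ have been removed. In positive characteristic the usual criterion needs a further hypothesis to rule out inseparability (see \cite{HLS09} and \cite[Appendix A]{Lan24}). Theorems \ref{A} and \ref{B} do not.

The proofs study the endomorphism ring of the pushforward of $\EE$ to $X$, taken over an affine open subset of $S$. This quasi-coherent complex plays the part of a generic module in the sense of Crawley-Boevey \cite{CB91}. We show that the ring is generically semisimple by the device used in Jannsen's theorem on motives \cite{Jan92}: it carries a nondegenerate trace which kills nilpotent ideals. The trace has degree zero exactly when $\dim S=n$.

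Now let $A$ be an abelian variety of dimension $g$, and put $\bA=A\times\hat A$. By \cite{Lan24}, which builds on \cite{Mu78} and \cite{Pol12}, each Lagrangian abelian subvariety $L\subseteq\bA$ gives a moduli space $Y_L\simeq\bA/L$ of simple semi-homogeneous sheaves and a twisted derived equivalence between $Y_L$ and $A$. For $F\in\Db(A)$, let $Z_L(F)\subseteq Y_L$ be the support of the corresponding twisted complex. Lane shows that an equivalence from a twisted abelian variety to $A$ has this form \cite[Theorem B]{Lan24}. We show that these moduli spaces account for all orthogonal families of maximal dimension.

\begin{thmx}[Theorem \ref{t:abelian}]\label{C}
Let $\EE$ be an orthogonal family of objects of $\Db(A)$ over a variety of dimension $g$. There is a unique Lagrangian $L$ such that $Z_L(E_s)$ is finite for general $s$. These finite sets cover a dense open subset of $Y_L$.
\end{thmx}

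The spaces $Y_L$ are orbits for the action $(a,\alpha)\cdot F=t_a^*F\otimes\PP_\alpha^{-1}$ of $\bA$. For orbits we can go well beyond the extremal case. Given nonzero $E,F\in\Db(A)$, put
$$\V(E,F)=\{x\in\bA:\Ext^*(E,x\cdot F)\neq0\}.$$

\begin{thmx}[Theorems \ref{t:exchange}, \ref{t:holonomic} and \ref{t:involutive}]\label{D}
Let $E,F,G,H\in\Db(A)$ be nonzero.
\begin{enumerate}
\item $\V(E,F)$ is nonempty, and all of its components have dimension at least $g$.
\item $\V(E,F)+\V(G,H)=\V(E,H)+\V(G,F)$.
\item $\dim\V(E,F)=g$ if and only if $Z_L(E)$ and $Z_L(F)$ are both finite for some Lagrangian $L$.
\item In characteristic $0$, each irreducible component of $\V(E,F)+\V(G,H)$ is invariant under a coisotropic abelian subvariety of $\bA$.
\end{enumerate}
\end{thmx}

Parts (1) and (4) are analogues, for arbitrary coherent complexes, of Bernstein's inequality and of the involutivity of characteristic varieties of $D$-modules. Part (3) identifies the objects which play the role of holonomic modules. On a simple abelian variety, these results show that a small enough $\V(E,F)$ always comes from small supports on some partner.

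\begin{thmx}[Theorem \ref{t:gap}]\label{E}
Suppose that $A$ is simple and the characteristic is $0$. Then $\dim\V(E,F)<3g/2$ if and only if there is a Lagrangian $L$ with
$$\dim Z_L(E)+\dim Z_L(F)<g/2.$$
In that case $L$ is unique, and $\dim\V(E,F)=g+\dim Z_L(E)+\dim Z_L(F)$.
\end{thmx}

The threshold $3g/2$ is already sharp for surfaces (Example \ref{e:sharp}). We do not know whether Theorem \ref{D}(4) and Theorem \ref{E} hold in positive characteristic. The identity behind Theorem \ref{D} is the sheaf-theoretic version of the classical formula for the Fourier transform of a product of two ambiguity functions. Jaming \cite{Jam98} and Janssen \cite{Jns98} used that formula to study the supports of Wigner distributions.

\subsection*{Outline}
Section \ref{s:dimension} bounds the codimension of non-orthogonality loci. Section \ref{s:points} proves Theorems \ref{A} and \ref{B}. Section \ref{s:translates} proves Theorems \ref{D} and \ref{E}, and is independent of Section \ref{s:points}. Section \ref{s:abelian} combines the two to prove Theorem \ref{C}.

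\subsection*{Notation and Conventions}
The field $k$ is algebraically closed, of any characteristic unless we say otherwise. The results apply to torsors over other fields after base change. Varieties are integral, points are closed unless called generic, and ``general'' means ``in a dense open subset''. A family twisted by the class of an Azumaya algebra on $S$ becomes an ordinary family after tensoring with a twisted vector bundle on $S$. This replaces $E_s$ by a direct sum of copies of itself, so our results cover twisted families too.

We write $\Ext^*=\bigoplus_i\Ext^i$, and $\langle E\rangle$ for the thick subcategory generated by $E$. Tensor products, pullbacks and pushforwards of complexes are derived. If $\EE$ is a perfect complex on $\Spec R\times X$ and $M$ is a complex of $R$-modules, we put
$$\EE(M)=p_{X*}(\EE\otimes_RM)\in\Dq(X).$$
Thus $\EE(k(s))=E_s$. We use the same letter for a morphism, its shifts, its twist by $\omega_X$, and its image under $\EE(-)$.

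We use two standard facts about complexes with finite length cohomology over a regular local ring. Any nonzero one generates all of them as a thick subcategory \cite{Ne92}. One which has only scalar endomorphisms and no negative self-extensions is a shift of the residue field \cite[Lemma 4.5]{Huy06}.

\section{The Dimension of an Orthogonal Family}\label{s:dimension}
Throughout this section and the next, $X$ is a smooth projective variety of dimension $n$. The intersection theorem used in \cite{BM02} bounds the codimension of a non-orthogonality locus in terms of the range of degrees in which $\Ext$ groups occur. We need a bound that does not depend on this range.

\begin{prop}\label{p:intersection}
Let $\FF$ be a family over a smooth variety $T$ whose cohomology sheaves are flat over $T$, and let $E\in\Db(X)$. Every irreducible component of
$$\{t\in T:\Ext^*(E,F_t)\neq0\}$$
has codimension at most $n$.
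\end{prop}

The method is that of Oppermann \cite{Op09} and Olander \cite{Ol21a,Ol21b}. Call a morphism a \emph{ghost} if it induces zero on cohomology sheaves. The following is the quasi-coherent form of \cite[Theorem 1]{Ol21a}.

\begin{lem}\label{l:ghost}
A composite of $n+1$ ghosts between bounded complexes of quasi-coherent sheaves on $X$ is zero.
\end{lem}
\begin{proof}
Every quasi-coherent sheaf on $X$ has injective dimension at most $n$. We show that if the cohomology sheaves of $C$ have injective dimension at most $m$, then any composite of $m+1$ ghosts ending in $C$ vanishes.

Embed each nonzero $\HH^i(C)$ in an injective $J^i$. These embeddings lift to a map $C\to J=\bigoplus J^i[-i]$, and every ghost with target $J$ is zero. If $m=0$ we can take $J=C$. If $m>0$, the last ghost lifts to the fiber $C'$ of $C\to J$, whose cohomology sheaves have injective dimension at most $m-1$. The composite therefore factors through a composite of $m$ ghosts ending in $C'$, and we conclude by induction.
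\end{proof}

\begin{proof}[Proof of Proposition \ref{p:intersection}]
Let $(R,\mm)$ be the local ring of $T$ at the generic point of a component, and let $c=\dim R$. Then $C=\RHom_X(E,\FF(R))$ is a nonzero perfect complex over $R$ with finite length cohomology, and $\RHom_X(E,\FF(M))=C\otimes_RM$. Hence the natural map
$$\epsilon:H^c_\mm(R)[-c]\simeq R\Gamma_\mm(R)\to R$$
becomes an isomorphism between nonzero complexes under $\RHom_X(E,\FF(-))$. In particular $\FF(\epsilon)\neq0$.

By flatness, $M\mapsto\HH^i(\FF(M))$ is exact on $R$-modules. So $\FF(-)$ sends the connecting map of a short exact sequence to a ghost. If $c>0$, then $\epsilon$ is a Yoneda product of $c$ connecting maps. Lemma \ref{l:ghost} now gives $c\le n$.
\end{proof}

\begin{cor}\label{c:dimension}
If $\EE$ is a locally orthogonal family over $S$, then $\dim S\le n$.
\end{cor}
\begin{proof}
Shrink $S$ so that it is smooth, the cohomology sheaves of $\EE$ are flat, and no other component of $\V(\EE)$ meets the diagonal. Then $s$ is an isolated point of $\{t:\Ext^*(E_s,E_t)\ne0\}$.
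\end{proof}

We also obtain an uncertainty principle. For complex abelian varieties, an uncertainty principle for complexes appears in \cite{EGV}. We include a proof because we need all characteristics.

\begin{cor}\label{c:uncertainty}
Let $A$ be an abelian variety, and let $F\in\Db(A)$ be nonzero with Fourier transform $\hat F$. Then $\dim\Supp F+\dim\Supp\hat F\geq\dim A$.
\end{cor}
\begin{proof}
Let $d=\dim\Supp F$. A general linear projection gives a map $\pi$ from a neighborhood of $\Supp F$ to $\mathbb P^d$ which is finite on $\Supp F$. The complexes $\pi_*(F\otimes\PP_\alpha)$ on $\mathbb P^d$ form a family over $\hat A$ with flat cohomology sheaves. Apply Proposition \ref{p:intersection} with $E=\OO_{\mathbb P^d}$. The locus in question is $\Supp\hat F$, which is nonempty by \cite{Mu81}.
\end{proof}

\section{Point Objects from Orthogonality}\label{s:points}
In this section $\EE$ is a locally orthogonal family over a variety $S$ of dimension $n$, and $E_s\otimes\omega_X\simeq E_s$ for general $s$.

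\begin{thm}\label{t:points}
For general $s$ there are pairwise orthogonal point objects $P_1,\dots,P_r$ such that $E_s\simeq\bigoplus N_j$, where $N_j$ is a nonzero iterated extension of shifts of $P_j$. Up to shift, the $P_j$ are exactly the objects of $\langle E_s\rangle$ with only scalar endomorphisms and no negative self-extensions.
\end{thm}

We begin by shrinking $S$. We may assume that $S=\Spec R$ is smooth and affine, and that the diagonal $\Delta$ is a connected component of $\V(\EE)$. We may also assume that there is an isomorphism of families
$$\theta:\EE\xrightarrow{\sim}\EE\otimes\omega_X.$$
Indeed, once $\Ext^*_{S\times X}(\EE,\EE\otimes\omega_X)$ is projective over $R$, an isomorphism on one fiber lifts to a morphism of families. As $X$ is proper, the lift is an isomorphism over a neighborhood of that point of $S$.

Write $R_1$ and $R_2$ for the two factors of $R^e=R\otimes_kR$, and $I\subset R^e$ for the ideal of $\Delta$. For bounded complexes of $R$-modules $M$ and $N$, put
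$$H(M,N)=\Ext^*_X(\EE(M),\EE(N)).$$
This is an $R^e$-module, with $R_1$ acting through $M$ and $R_2$ through $N$. The generator $1\otimes r-r\otimes1$ of $I$ acts as the commutator $[r,-]$.

\begin{lem}\label{l:formula}
There are a perfect complex $C$ over $R^e$ with support $\V(\EE)$ and natural $R^e$-linear isomorphisms
$$H(M,N)\simeq\Ext^*_{R_2}(M\otimes_{R_1}C,N).$$
\end{lem}
\begin{proof}
For two families $\FF,\GG$ over $S$, let $D(\FF,\GG)=R\Gamma(S\times S\times X,\,p_{13}^*\FF^\vee\otimes p_{23}^*\GG)$. This is a perfect complex over $R^e$ with fibers $\RHom(F_s,G_t)$. Representing $\FF$ and $\GG$ by complexes of vector bundles, we get a natural evaluation map
$$D(\FF,\GG)\otimes_{R^e}\Hom_k(M,N)\to\RHom_X(\FF(M),\GG(N)).$$
Suppose that $\FF$ and $\GG$ are pulled back from $F,G\in\Db(X)$. Then both sides equal $\RHom(F,G)\otimes_k\Hom_k(M,N)$, because $F$ is compact and $\Ext^*(F,G)$ is finite-dimensional. Such pullbacks generate $\Perf(S\times X)$, since $S$ is affine. So the map is always an isomorphism. Let $C$ be the dual of $D(\EE,\EE)$. The source is then
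$$\RHom_{R^e}(C,\Hom_k(M,N))=\RHom_{R_2}(M\otimes_{R_1}C,N).\qedhere$$
\end{proof}

Write $C=C_\Delta\oplus C'$, where $C_\Delta$ is supported on $\Delta$ and $C'$ is supported away from $\Delta$. This gives a natural decomposition $H=H_\Delta\oplus H'$. A fixed power of $I$ kills $H_\Delta$, while $IH'=H'$. So $H_\Delta(M,N)$ consists of the morphisms killed by a power of $I$. By the Leibniz rule, a composite of two such morphisms is again one.

\begin{defn}
We let $B=H_\Delta(R,R)$. It is a graded subring of $\Ext_X^*(\EE(R),\EE(R))$, and it contains $R$ in degree $0$.
\end{defn}

The subring $R$ need not be central. Since $C_\Delta$ is perfect over $R_2$, the ring $B$ lives in finitely many degrees and is finite over $R_2$. It is killed by a power of $I$, so it is also finite over $R_1$.

For $0\ne f\in R$, the elements $f\otimes1$ and $1\otimes f$ agree on the support of $C_\Delta$. Lemma \ref{l:formula} therefore gives
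$$H_\Delta(R_f,R_f)\xrightarrow{\sim}H_\Delta(R,R_f)=R_f\otimes_RB.$$
Thus each element of $B$ extends uniquely to $\EE(R_f)$ within $H_\Delta$, and shrinking $S$ replaces $B$ by its localization $B_f$. We shrink $S$ so that $B$ is projective over $R$ on both sides. Composition then gives isomorphisms
\begin{equation}\label{eq:basechange}
N\otimes_RB\simeq H_\Delta(R,N),\qquad B\otimes_R\Ext^*_R(M,R)\simeq H_\Delta(M,R)
\end{equation}
for every module $N$ and every perfect complex $M$. The first follows from Lemma \ref{l:formula}. The second is a map of cohomological functors in $M$ which is bijective for $M=R$.

\subsection{The Trace}
For $P\in\Db(X)$, let $\Tr:\Hom(P,P\otimes\omega_X[n])\to k$ be the Serre trace. It induces an isomorphism
\begin{equation}\label{eq:serre}
\Hom(Q,P\otimes\omega_X[n])\simeq\Hom(P,Q)^*
\end{equation}
for every $Q\in\Dq(X)$. Indeed, this holds for compact $Q$, and both sides take direct sums to products.

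Fix $s\in S$. Let $\pi:R\to k(s)$ be the quotient map. The space $\Ext^*_R(k(s),R)$ is spanned by one morphism $\epsilon:k(s)\to R[n]$. Here we use that $\dim S=n$. For a family $\GG$ over $S$ and a morphism $v:\GG(R)\to\GG(R)\otimes\omega_X$ in $\Dq(X)$, define
$$\tau_s(v)=\Tr\Big(G_s\xrightarrow{\epsilon}\GG(R)[n]\xrightarrow{v}\GG(R)\otimes\omega_X[n]\xrightarrow{\pi}G_s\otimes\omega_X[n]\Big).$$
We do not require $v$ to commute with $R$. Since $S$ is affine, we can identify sheaves on $S\times X$ with their pushforwards to $X$, viewed as $R\otimes_k\OO_X$-modules.

\begin{lem}\label{l:trace}
Suppose that $\HH=\bigoplus_i\HH^i(\GG)$ has a filtration $\HH=F^0\supseteq\dots\supseteq F^m=0$ by graded coherent $\OO_{S\times X}$-submodules such that $v(F^j)\subseteq F^{j+1}\otimes\omega_X$ for all $j$. Then $\tau_s(v)=0$.
\end{lem}
\begin{proof}
We use induction on the number of pairs $(i,j)$ with $F^j\HH^i\neq F^{j+1}\HH^i$. If there are none, then $\GG=0$. Otherwise let $\HH^i$ be the top nonzero cohomology sheaf, and let $j$ be minimal with $F^j\HH^i\neq\HH^i$. Put $\mathscr Q=\HH^i/F^j\HH^i$, and form the triangle of families
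$$\GG'\xrightarrow{\iota}\GG\to\mathscr Q[-i].$$
The map $\iota$ is injective on cohomology sheaves.

The composite of $v$ with $\GG(R)\otimes\omega_X\to\mathscr Q(R)\otimes\omega_X[-i]$ is determined by its effect on $\HH^i$, because $\GG(R)$ has no cohomology above degree $i$. That effect is zero. Hence $v=\iota w$ for some $w:\GG(R)\to\GG'(R)\otimes\omega_X$. Put $v'=w\iota$. As a morphism of families, $\iota$ commutes with $\pi$ and $\epsilon$. Cyclicity of the trace, applied to $\iota:G'_s\to G_s$, gives
$$\tau_s(v)=\Tr(\iota\pi w\epsilon)=\Tr(\pi w\epsilon\iota)=\tau_s(v').$$
Since $\iota v'=v\iota$, the map $v'$ acts on cohomology sheaves by the restriction of $v$. So it satisfies the hypothesis for the induced filtration, which has one nonzero step fewer.
\end{proof}

\begin{prop}\label{p:semiprime}
The ring $B$ has no nonzero nilpotent graded two-sided ideal.
\end{prop}
\begin{proof}
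As $B$ is noetherian, it has a largest such ideal $J$. Suppose that $b\in J$ is nonzero and homogeneous of degree $d$. Since $B$ is projective over $R$, \eqref{eq:basechange} shows that we can choose $s$ such that $\pi b:\EE(R)\to E_s[d]$ is nonzero. By \eqref{eq:serre} there is a morphism $h:E_s\to\EE(R)[n-d]$ with $\Tr(\theta\pi bh)\neq0$.

Consider the pairing $(u,h)=\Tr(\theta uh)$ between $H(R,k(s))$ and $H(k(s),R)$. Each $r\in R$ acts on $E_s$ by a scalar, so $([r,u],h)=-(u,[r,h])$. A power of $I$ kills $\pi b$, and $IH'=H'$. Hence $\pi b$ pairs to zero with $H'(k(s),R)$, and we may assume that $h\in H_\Delta(k(s),R)$. By \eqref{eq:basechange}, $h=c\epsilon$ for some $c\in B$ of degree $-d$. We have found an element $bc\in J$ of degree $0$ with
$$\tau_s(\theta bc)\neq0.$$

The ring $B$ acts $\OO_X$-linearly on $\HH=\bigoplus_i\HH^i(\EE)$, extending the action of $R$. The subsheaves $F^j=J^j\HH$ are graded, quasi-coherent and stable under $R$. They are therefore coherent on $S\times X$, and they vanish for large $j$. Conjugation by $\theta$ is an automorphism of the graded ring $B$, so it preserves $J$. Hence $\theta(F^j)=F^j\otimes\omega_X$, and $\theta bc$ maps $F^j$ into $F^{j+1}\otimes\omega_X$. This contradicts Lemma \ref{l:trace}.
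\end{proof}

\subsection{The Structure of $B$}
We next replace $R$ by a central subring and pass to a Morita equivalent algebra in degree $0$.

\begin{prop}\label{p:structure}
After shrinking $S$, the following hold.
\begin{enumerate}
\item There are an integer $q\geq1$ and an injective ring homomorphism $\lambda$ from $R$ to the center of $B$ such that $\lambda(r)-r^q$ is nilpotent for every $r\in R$. The ring $B$ is finite over the $k$-subalgebra $R_0=\lambda(R)$.
\item There is an idempotent $e\in B$ of degree $0$ such that $BeB=B$ and $\mathscr A=eBe$ is concentrated in degree $0$.
\item The center $Z$ of $\mathscr A$ is smooth of pure dimension $n$ over $k$, and $\mathscr A$ is an Azumaya algebra over $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K$ be the fraction field of $R$, and let $B_K=\varinjlim_fB_f\supseteq B$. This ring is finite-dimensional over $K$ on both sides, so its Jacobson radical is nilpotent. The radical is graded, because it is stable under the action of $k^\times$ defined by the grading. It meets $B$ in $0$ by Proposition \ref{p:semiprime}, so it is zero. Thus $B_K$ is semisimple. Its center is reduced and has bounded grading, so it lies in degree $0$.

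(1) In characteristic $p$ we have $[r^q,-]=[r,-]^q=0$ on $B$ for a large power $q$ of $p$. Take $\lambda(r)=r^q$.

In characteristic $0$ take $q=1$. Left multiplication embeds $B_K$ in a matrix ring over $K$, so $B_K$ satisfies a polynomial identity. By Kaplansky's theorem \cite{Ka48}, each simple factor is finite-dimensional over its center. For $r\in K$, let $\lambda(r)$ be the semisimple part of $r$ in its Jordan decomposition in $B_K$. It is central because $[r,-]$ is nilpotent, and it is the only central element differing from $r$ by a nilpotent. The elements $r-\lambda(r)$ commute with each other, so $\lambda$ is a homomorphism. Choose $f$ such that $\lambda(R)\subseteq B_f$. Then $\lambda(f)$ is invertible in $B_f$, since it differs from $f$ by a commuting nilpotent. So $\lambda(R_f)\subseteq B_f$, and we replace $R$ by $R_f$.

In either case, the commutative subring generated by $R$ and $R_0$ is finite over $R_0$. Hence so is $B$. Inverting $f$ in $B$ is the same as inverting $\lambda(f)$, so further shrinking of $S$ amounts to localization over $R_0$.

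(2) Choose a minimal graded right ideal in each simple factor of $B_K$. It is a direct summand, hence a graded direct summand, so it is generated by an idempotent $e_j$ of degree $0$. By Schur's lemma every nonzero homogeneous element of $e_jB_Ke_j$ is invertible. The grading is bounded, so such an element has degree $0$. Put $e=\sum e_j$. Then $B_KeB_K=B_K$, and (2) holds after shrinking.

(3) The ring $eB_Ke$ is a product of division algebras, finite over the fraction field of $R_0$. So it is Azumaya over its center, which is a product of fields of transcendence degree $n$ over $k$. As $k$ is perfect, (3) holds after localizing $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:points}]
Shrink $S$ as in Proposition \ref{p:structure}. Let $s\in S$ have maximal ideal $\mm$, and let $\hat R$ be the completion of $R$ at $\mm$. Let $\hat B$ be the completion of $B$ with respect to $\mm_0=\lambda(\mm)$. The filtrations $\mm^jB$ and $\mm_0^jB$ are cofinal. So \eqref{eq:basechange} identifies $\hat B$ with $H_\Delta(R,\hat R)$ as a right $B$-module.

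We claim that $H(\hat R,\hat R)\simeq\hat B$ as graded rings. Since $\hat R$ is the derived limit of the modules $R/\mm^j$, we have $\RHom_R(T,\hat R)=0$ for every complex $T$ with $T\otimes_Rk(s)=0$. We apply this twice in Lemma \ref{l:formula}.

First, the support of the perfect $R_1$-complex $C'\otimes_{R_2}k(s)$ misses $s$. Its tensor product with $\hat R$ is zero, so $H'(\hat R,\hat R)=0$. Second, $C_\Delta\otimes_{R_2}k(s)$ is supported at $s$. Its derived tensor product with $\hat R/R$ is zero, so $H_\Delta(\hat R/R,\hat R)=0$. Restriction along $R\to\hat R$ is therefore an isomorphism
$$H(\hat R,\hat R)\xrightarrow{\sim}H_\Delta(R,\hat R)=\hat B.$$
In particular, each element of $B$ extends uniquely to $\EE(\hat R)$. This gives a ring homomorphism $B\to H(\hat R,\hat R)$, for which the isomorphism above is right $B$-linear and preserves $1$. We now have two products on $\hat B$. For both of them, left multiplication by a fixed element is right $B$-linear, hence $\mm_0$-adically continuous. The two left multiplications agree on the image of $B$, so they are equal. This proves the claim.

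Let $Q$ be the summand of $\EE(\hat R)$ cut out by $e$. Since $BeB=B$, the object $\EE(\hat R)$ is a summand of a finite sum of shifts of $Q$. The Koszul resolution of $k(s)$ over $\hat R$ then shows that $E_s\in\langle Q\rangle$. By the claim, $\Ext^*(Q,Q)$ is the completion of $\mathscr A$. This ring lies in degree $0$, and it is a finite product of matrix algebras over rings $k[[x_1,\dots,x_n]]$. Derived Morita theory \cite{Ke94} gives a $k$-linear exact equivalence
$$\langle Q\rangle\simeq\prod_j\Perf\big(k[[x_1,\dots,x_n]]\big).$$

Let $N_1,\dots,N_r$ be the nonzero components of $E_s$. Their endomorphism rings are finite-dimensional, so they correspond to complexes with finite length cohomology. Let $P_j$ correspond to the residue field in the factor containing $N_j$. Then $N_j$ is an iterated extension of shifts of $P_j$, and $\langle P_j\rangle=\langle N_j\rangle\subseteq\Db(X)$. The $P_j$ are pairwise orthogonal, and $\Ext^*(P_j,P_j)$ is an exterior algebra on $n$ generators of degree one. The last assertion of the theorem follows from the same description of $\langle E_s\rangle$.

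Finally, tensoring with $\omega_X$ preserves $\langle E_s\rangle$, so $P_j\otimes\omega_X\simeq P_i[m]$ for some $i$ and $m$. By Serre duality $P_j\otimes\omega_X$ is not orthogonal to $P_j$, so $i=j$. Comparing the degrees of the cohomology sheaves gives $m=0$.
\end{proof}

\begin{thm}\label{t:chart}
Suppose that $\EE$ is orthogonal, and shrink $S$ as in Proposition \ref{p:structure}. Let $Y=\Spec Z$, and let $\mu\in\Br(Y)$ be the class for which $\Db(Y,\mu)=\Perf(\mathscr A)$. There is an exact equivalence $\Psi$ from $\Db(Y,\mu)$ to $\langle\EE(R)\rangle\subseteq\Dq(X)$. The support of $\Psi^{-1}(E_s)$ is the fiber of the finite morphism $Y\to\Spec R_0$ over $\lambda(\mm_s)$.
\end{thm}
\begin{proof}
Now $C'=0$, so $B$ is the whole graded endomorphism ring of $\EE(R)$. The summand $Q$ of $\EE(R)$ cut out by $e$ satisfies $\Ext^*(Q,Q)=\mathscr A$ and $\langle Q\rangle=\langle\EE(R)\rangle$. This gives $\Psi$. Its image contains $E_s$, since $k(s)$ is perfect over $R$.

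By \eqref{eq:basechange}, the total cohomology of $\Psi^{-1}(E_s)$ is $Be/\mm_sBe$. By Proposition \ref{p:structure}(1), this has the same support over $Z$ as $Be/\lambda(\mm_s)Be$. The module $Be$ is finite and faithful over $Z$, so that support is the whole fiber.
\end{proof}

\begin{ex}\label{e:limits}
The following examples mark the limits of Theorem \ref{t:points}.
\begin{enumerate}
\item Let $n>0$, $S=X$, $s_0\in S$ and $G\in\Db(X)$. The family $\OO_\Delta\oplus(k(s_0)\boxtimes G)$ is locally orthogonal, and its member at $s_0$ has $G$ as a summand. So special members are not constrained.
\item Suppose that the characteristic is not $2$. Let $D$ be an elliptic curve, and let $d_0\in D$ have order $2$. Let $X$ be the quotient of $D^3$ by the free involution $(a,b,c)\mapsto(a+d_0,c,b)$. The pushforwards to $X$ of the sheaves $k(a)\boxtimes k(b)\boxtimes\PP_\alpha$ are pairwise non-isomorphic point objects, parametrized by $D\times D\times\hat D$. Two of them fail to be orthogonal whenever their parameters $a$ differ by $d_0$. So even for a proper family of distinct simple sheaves, condition (1) of the introduction does not imply condition (2).
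\end{enumerate}
\end{ex}

\section{Translates and Lagrangians}\label{s:translates}
Let $A$ be an abelian variety of dimension $g$, with Poincar\'e bundle $\PP$, and let $\bA=A\times\hat A$. We write $F(u+a)$, $\PP(u,\alpha)$ and so on for pullbacks along the indicated maps, and $\int_u$ for the pushforward along the variable $u$. The symplectic biextension
$$\LL\big((a,\alpha),(b,\beta)\big)=\PP(a,\beta)\otimes\PP(b,\alpha)^{-1}$$
identifies $\bA$ with its dual. Under this identification, the Fourier transform becomes an autoequivalence $\Phi_\LL$ of $\Db(\bA)$. For an abelian subvariety $K\subseteq\bA$, let $K^\perp\subseteq\bA$ be the dual of $\bA/K$. We call $K$ \emph{coisotropic} if $K^\perp\subseteq K$, and \emph{Lagrangian} if $K^\perp=K$.

For $E,F\in\Db(A)$, the set $\V(E,F)$ is the support of the perfect complex
$$\VV(E,F)(a,\alpha)=\int_uE^\vee(u)\otimes F(u+a)\otimes\PP(u,\alpha)^{-1}.$$
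From now on, $E,F,G,H$ denote nonzero objects of $\Db(A)$.

\begin{thm}\label{t:exchange}
Let $V=\V(E,F)$.
\begin{enumerate}
\item $V$ is nonempty, and each of its components has dimension at least $g$.
\item $\V(E,F)+\V(G,H)=\V(E,H)+\V(G,F)$.
\item $\dim(V+V)\le2\dim V-g$.
\end{enumerate}
\end{thm}

We first prove two lemmas.

\begin{lem}\label{l:exchange}
For each $z\in\bA$ there is a complex $T\in\Db(\bA)$ with
\begin{align*}
\Supp T&=\V(E,F)\cap(z-\V(G,H)),\\
z+\Supp\Phi_\LL(T)&=\V(E,H)\cap(z-\V(G,F)).
\end{align*}
\end{lem}
\begin{proof}
Replacing $H$ by $z\cdot H$, we reduce to $z=0$. Put
\begin{align*}
T&=\VV(E,F)\otimes[-1]^*\VV(G,H)\otimes\PP^{-1},\\
T'&=\VV(E,H)\otimes[-1]^*\VV(G,F)\otimes\PP^{-1}.
\end{align*}
The support of a tensor product of perfect complexes is the intersection of the supports. So it suffices to show that $T'\simeq\Phi_\LL(T)[g]$. By the K\"unneth formula,
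$$T(a,\alpha)\simeq\int_{u,v}E^\vee(u)\otimes F(u+a)\otimes G^\vee(v)\otimes H(v-a)\otimes\PP(v-u-a,\alpha).$$
Substitute $v=u+a+b$, and define a complex on $A\times A$ by
$$N(a,b)=\int_uE^\vee(u)\otimes F(u+a)\otimes G^\vee(u+a+b)\otimes H(u+b).$$
Exchanging $F$ and $H$ has the same effect on $N$ as exchanging $a$ and $b$. Therefore
$$T(a,\alpha)\simeq\int_bN(a,b)\otimes\PP(b,\alpha),\qquad T'(b,\beta)\simeq\int_aN(a,b)\otimes\PP(a,\beta).$$
Mukai's inversion formula \cite{Mu81} turns the first isomorphism into
$$N(a,b)\simeq\int_\alpha T(a,\alpha)\otimes\PP(b,\alpha)^{-1}[g].$$
Substituting this into the second gives $T'\simeq\Phi_\LL(T)[g]$.
\end{proof}

\begin{lem}\label{l:cosets}
Let $K\subseteq\bA$ be an abelian subvariety, and let $T\in\Db(\bA)$. If $\Supp T$ has finite image in $\bA/K$, then $\Supp\Phi_\LL(T)$ is invariant under $K^\perp$.
\end{lem}
\begin{proof}
For $y\in K^\perp$, the line bundle $\LL(-,y)$ is pulled back from $\bA/K$. A line bundle on $\bA/K$ is trivial on a neighborhood of any finite set. So $T\otimes\LL(-,y)\simeq T$, and $\Phi_\LL(T)$ is invariant under translation by $y$.
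\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exchange}]
(1) For $a\in\Supp F-\Supp E$, the complex $E^\vee\otimes t_a^*F$ is nonzero. So is its Fourier transform, and hence $V\neq\emptyset$. The family $\{x\cdot F\}$ over $\bA$ has flat cohomology sheaves, so Proposition \ref{p:intersection} gives the bound.

(2) In Lemma \ref{l:exchange}, $z$ lies in the first sum exactly when $T\neq0$. It lies in the second exactly when $\Phi_\LL(T)\neq0$.

(3) Take $G=E$, $H=F$ and $z\in V+V$. Both $T$ and $\Phi_\LL(T)$ are then supported on translates of $V\cap(z-V)$. Corollary \ref{c:uncertainty}, applied to $\bA$, gives $\dim(V\cap(z-V))\ge g$. So every fiber of the addition map $V\times V\to V+V$ has dimension at least $g$.
\end{proof}

We now recall the results that we need from \cite[Proposition 1.12, Theorem 2.1, Proposition 3.2]{Lan24}. Every Lagrangian $L\subseteq\bA$ is the stabilizer of a simple semi-homogeneous sheaf $U_L$, which we fix. The orbit $Y_L=\bA/L$ of $U_L$ is a moduli space of sheaves. Its universal twisted sheaf gives an equivalence
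$$\Db(Y_L,\mu_L^{-1})\xrightarrow{\sim}\Db(A),$$
where $\mu_L$ is the obstruction class. If $p_L:\bA\to Y_L$ is the quotient map, this equivalence sends $k(p_L(x))$ to $x\cdot U_L$.

Let $Z_L(F)\subseteq Y_L$ be the support of the twisted complex corresponding to $F$. Then
$$\V(F,U_L)=p_L^{-1}(Z_L(F))=-\V(U_L,F),\qquad\V(U_L,U_L)=L.$$
Theorem \ref{t:exchange}(2) with $G=H=U_L$ gives
\begin{equation}\label{eq:projection}
p_L(\V(E,F))=Z_L(E)-Z_L(F).
\end{equation}

\begin{thm}\label{t:holonomic}
We have $\dim\V(E,F)=g$ if and only if there is a Lagrangian $L$ such that $Z_L(E)$ and $Z_L(F)$ are finite.
\end{thm}
\begin{proof}
The condition is sufficient by \eqref{eq:projection} and Theorem \ref{t:exchange}(1). Conversely, suppose that $V=\V(E,F)$ has dimension $g$. Let $V_1$ and $V_2$ be components of $V$, possibly equal. By Theorem \ref{t:exchange}, the irreducible sets $V_1$, $V_2$ and $V_1+V_2$ all have dimension $g$. Thus $v+V_2=V_1+V_2$ for each $v\in V_1$, so $V_1-V_1$ stabilizes $V_2$. It follows that all components of $V$ are cosets of one abelian subvariety $L$ of dimension $g$.

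Apply Lemma \ref{l:exchange} with $G=E$, $H=F$ and $z\in V+V$. The supports of $T$ and $\Phi_\LL(T)$ are nonempty and have finite image in $\bA/L$. By Lemma \ref{l:cosets} the second is invariant under $L^\perp$, so $L^\perp\subseteq L$. Hence $L$ is Lagrangian, and \eqref{eq:projection} shows that $Z_L(E)$ and $Z_L(F)$ are finite.
\end{proof}

\begin{thm}\label{t:involutive}
Suppose that $k$ has characteristic $0$. Let $\Sigma$ be an irreducible component of $\V(E,F)+\V(G,H)$, and let $K$ be the identity component of its stabilizer. Then $K$ is coisotropic, and $\V(E,F)$ contains a coset of $K^\perp$.
\end{thm}

We need a known fact about sums of subvarieties (see \cite{Pr93} and \cite{De95}), whose proof we recall.

\begin{lem}\label{l:sums}
Suppose that $k$ has characteristic $0$. Let $V_1,V_2$ be irreducible closed subsets of an abelian variety, and let $K$ be the identity component of the stabilizer of $\Sigma=V_1+V_2$. Denote images modulo $K$ by bars. Then the addition map $\bar V_1\times\bar V_2\to\bar\Sigma$ is generically finite.
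\end{lem}
\begin{proof}
We may assume that $K=0$ and that $k$ is uncountable. Suppose that the map is not generically finite. For each smooth point $z\in\Sigma$ there is then an irreducible curve $\Gamma\subseteq V_1$ with $z-\Gamma\subseteq V_2$. For $c\in\Gamma$, the curve $\Gamma+z-c$ lies in $\Sigma$ and passes through $z$. So $T_z\Sigma$ contains the tangent lines of $\Gamma$ at all its smooth points. In characteristic $0$ these span the Lie algebra of the abelian subvariety generated by $\Gamma-\Gamma$.

There are only countably many abelian subvarieties. So a single nonzero one, $K'$, has its Lie algebra contained in $T_z\Sigma$ for all smooth $z$. By generic smoothness, the general fiber of the projection of $\Sigma$ modulo $K'$ has dimension $\dim K'$. Hence $K'$ stabilizes $\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:involutive}]
Let $z\in\Sigma$ be general, and take $T$ as in Lemma \ref{l:exchange}. Suppose that $V_1$ and $V_2$ are components of $\V(E,F)$ and $\V(G,H)$ with $z\in V_1+V_2$. Since $z$ is general, $V_1+V_2=\Sigma$. So Lemma \ref{l:sums} shows that $\Supp T$ has finite image in $\bA/K$.

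By Theorem \ref{t:exchange}(2), $\Sigma$ is also a component of $\V(E,H)+\V(G,F)$. The same argument shows that $\Supp\Phi_\LL(T)$ has finite image in $\bA/K$. This support is nonempty, and it is invariant under $K^\perp$ by Lemma \ref{l:cosets}. Hence $K^\perp\subseteq K$, and $\V(E,H)$ contains a coset of $K^\perp$. Exchanging $F$ and $H$ gives the last assertion.
\end{proof}

\begin{thm}\label{t:gap}
Suppose that $A$ is simple and $k$ has characteristic $0$. Let $V=\V(E,F)$. The following are equivalent:
\begin{enumerate}
\item $\dim V<3g/2$,
\item $V+V\neq\bA$,
\item $\dim Z_L(E)+\dim Z_L(F)<g/2$ for some Lagrangian $L$.
\end{enumerate}
When they hold, $L$ is unique and $\dim V=g+\dim Z_L(E)+\dim Z_L(F)$.
\end{thm}
\begin{proof}
Theorem \ref{t:exchange}(3) shows that (1) implies (2), and \eqref{eq:projection} shows that (3) implies (1).

Assume (2). Since $\bA$ is isogenous to $A^2$, its proper nonzero abelian subvarieties have dimension $g$, and any two distinct ones generate $\bA$. By Theorem \ref{t:involutive}, each component of $V+V$ is invariant under a Lagrangian of which $V$ contains a coset. If $V$ contained cosets of two different Lagrangians, then $V+V$ would be $\bA$. So $V+V$ is invariant under one Lagrangian $L$, and
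$$p_L(V+V)=Z_L(E)-Z_L(F)+Z_L(E)-Z_L(F)$$
is a proper subset of $Y_L$.

Put $d=\dim Z_L(E)+\dim Z_L(F)$. The abelian variety $Y_L$ is simple. By Lemma \ref{l:sums}, dimensions add in any sum of closed subsets of $Y_L$ which is a proper subset. Hence $2d=\dim p_L(V+V)<g$, which proves (3). We also get
$$g+2d=\dim(V+V)\le2\dim V-g,$$
while $\dim V\le g+d$ by \eqref{eq:projection}. So $\dim V=g+d$.

Finally, let $L'\neq L$ be another Lagrangian. A coset of $L$ surjects onto $Y_{L'}$, so $p_{L'}(V)=Y_{L'}$. By \eqref{eq:projection}, $L'$ does not satisfy (3).
\end{proof}

\begin{ex}\label{e:sharp}
Let $A$ be a simple complex abelian surface with an ample line bundle $N$ such that $h^0(N)=2$. Let $\mathscr I$ be the ideal sheaf of the origin. Take $E$ to be the derived dual of $\mathscr I$, and $F=\mathscr I\otimes N$. For $x=(a,\alpha)$ with $a\ne0$, we have
$$\Ext^*(E,x\cdot F)=H^*\big(A,\mathscr I_{\{0,-a\}}\otimes(x\cdot N)\big).$$
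This vanishes for general $x$, so $\dim\V(E,F)\le3$.

On the other hand $\chi(E,E)=\chi(F,F)=-2$, so neither object has finite support on any $Y_L$. Thus $\dim\V(E,F)=3=3g/2$, and $Z_L(E)-Z_L(F)=Y_L$ for every $L$. The general translate of $F$ is orthogonal to $E$, although their supports meet on every $Y_L$.
\end{ex}

\section{Orthogonal Families on Abelian Varieties}\label{s:abelian}
We keep the notation of Section \ref{s:translates}, and allow any characteristic.

\begin{thm}\label{t:abelian}
Let $\EE$ be an orthogonal family of objects of $\Db(A)$ over a variety $S$ of dimension $g$. There is a unique Lagrangian $L$ such that $Z_L(E_s)$ is finite for general $s$. These finite sets cover a dense open subset of $Y_L$.
\end{thm}

The following lemma is essentially due to de Jong and Olsson \cite[Theorem 1.1]{dJO22}. We derive the form that we need from Theorem \ref{t:holonomic}.

\begin{lem}\label{l:point}
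Every point object $P\in\Db(A)$ is a shift of $x\cdot U_L$ for some Lagrangian $L$ and some $x\in\bA$.
\end{lem}
\begin{proof}
It suffices to show that $\dim\V(P,P)=g$. Then $P$ has finite support on some $Y_L$ by Theorem \ref{t:holonomic}, so it corresponds to a shifted skyscraper sheaf.

The object $P$ defines a point of the algebraic space of simple complexes \cite{Lie06}, at which the tangent space has dimension $g$. So $P$ is fixed by the points of an abelian subvariety $K\subseteq\bA$ of dimension at least $g$. Tensor $P$ with a sufficiently ample line bundle and apply the Fourier transform. These operations are compatible with the actions of $A\times\hat A$ and $\hat A\times A$ \cite[Lemmas 1.5 and 1.6]{Lan24}. So we may assume that the cohomology sheaves $\HH^i$ of $P$ are vector bundles.

Each $\HH^i$ is fixed by $K$. Taking determinants shows that $K\cap(0\times\hat A)$ is finite, so $K\to A$ is an isogeny. It follows that the bundles $(\HH^i)^\vee\otimes\HH^j$ are invariant under all translations. They are therefore iterated extensions of line bundles in $\hat A$ \cite[Theorem 4.17]{Mu78}. Hence $\V(P,P)\cap(0\times\hat A)$ is finite. Since $\V(P,P)$ is invariant under $K$, it is a finite union of cosets of $K$.
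\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abelian}]
Extending $k$ creates no new abelian subvarieties of $\bA$, so we may assume that $k$ is uncountable. Shrink $S$ so that Theorem \ref{t:points} holds at every point. Call the objects $P_j$, taken up to shift, the \emph{constituents} of $E_s$. They lie in $\langle E_s\rangle$, so constituents of different members are orthogonal. Distinct constituents of one member are orthogonal too.

For a Lagrangian $L$, let $\Gamma_L\subseteq S\times Y_L$ be the set of pairs $(s,y)$ such that $y$ is an isolated point of $Z_L(E_s)$. This is the locus where a closed subset of $S\times Y_L$ is quasi-finite over $S$, so it is locally closed.

We claim that $(s,p_L(x))\in\Gamma_L$ exactly when $x\cdot U_L$ is a constituent of $E_s$. If $p_L(x)$ is isolated in $Z_L(E_s)$, then $E_s$ has a nonzero summand supported there. So $x\cdot U_L$ lies in $\langle E_s\rangle$, and it is a constituent by Theorem \ref{t:points}. Conversely, if it is the constituent $P_j$, then $N_j$ is supported at $p_L(x)$. The other summands are orthogonal to $P_j$, so their supports miss that point. This proves the claim.

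It follows that $\Gamma_L\to Y_L$ is injective. If $\Gamma_L$ dominates $S$, then it has dimension $g$, so its image contains a dense open subset of $Y_L$.

Suppose that $\Gamma_L$ and $\Gamma_{L'}$ both dominate $S$. Choose $x_0\in\V(U_L,U_{L'})$. For general $x\in\bA$, both $x\cdot U_L$ and $(x+x_0)\cdot U_{L'}$ are constituents of members of the family. They are not orthogonal, so they are isomorphic. Comparing stabilizers gives $L=L'$.

There are countably many Lagrangians. We can therefore choose $s\in S$ outside the images of all those $\Gamma_L$ which do not dominate $S$. By Lemma \ref{l:point}, each constituent of $E_s$ comes from some $Y_L$. So a dominant $\Gamma_L$ exists, and all constituents of $E_s$ come from this $Y_L$. Thus $Z_L(E_s)$ is finite. Since $Y_L$ is proper, the same holds on a neighborhood of $s$. Any Lagrangian with this property has dominant $\Gamma_L$, which gives uniqueness and the last assertion.
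\end{proof}

\end{document}
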